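\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\SB}{\mathscr{B}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tk}{{\widetilde\kappa}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tL}{\widetilde{\mathscr{L}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1. #2.}}

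\begin{document}

\title[A polynomial rate for the non-simple CLE graph metric]{The non-simple CLE graph metric converges to the $\CLE_4$ metric at a polynomial rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\kappa\in(4,8)$, the loops of a $\CLE_\kappa$ form a graph in which two loops are adjacent when they touch. Kammerer, Kavvadias, Miller and Tian proved that the rescaled graph distance converges in law, as $\kappa\downarrow4$, to a conformally invariant metric on $\CLE_4$. Their proof combines compactness with a uniqueness theorem and gives no rate. We show that the rate is polynomial. We give a conformally invariant coupling of $\CLE_\kappa$ and $\CLE_4$ in which the two distances are within $O((\kappa-4)^c)$ of each other in a bounded $L^1$ sense, uniformly in the domain and in the two endpoints. For the distance to the boundary, the error is at most $(\kappa-4)^{1/2}$ up to a logarithm. No coupling achieves an error $o(\kappa-4)$. The best exponent remains open.
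\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The conformal loop ensembles $\CLE_\kappa$ \cite{She,SW} change their topology at $\kappa=4$. Above this value the loops touch one another, and one can measure the distance between two loops by counting the steps in a shortest chain of touching loops. At $\kappa=4$ the loops are disjoint and there are no such chains. There is nevertheless a canonical metric on the loops of a $\CLE_4$, whose balls around the boundary are given by the uniform exploration of Werner and Wu \cite{WWa}. It was first found by Sheffield, Watson and Wu in unpublished work.

Kammerer, Kavvadias, Miller and Tian obtained this metric as a limit of graph distances. They showed in \cite{I} that the rescaled graph distance on $\CLE_\kappa$ has subsequential limits in law as $\kappa\downarrow4$, and that these satisfy a list of axioms. They then showed in \cite{II,III} that the axioms determine the limit as a function of the $\CLE_4$, so that no subsequence is needed. The purpose of the present paper is to make this convergence quantitative.

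\begin{theorem}[See Theorem~\ref{thm:main} and Corollary~\ref{cor:main} for precise statements]
One can couple a $\CLE_\kappa$ with a $\CLE_4$ so that the rescaled graph distance on the former and the conformally invariant metric on the latter differ by at most a positive power of $\kappa-4$. This holds simultaneously for the loops surrounding polynomially many given points of a compact set, outside an event of polynomially small probability.
\end{theorem}

\subsubsection*{Relationship to other work}
The strongest earlier statement is the convergence of finite-dimensional distributions in \cite{III}. We know of no earlier rate for the distance between two loops. We use \cite{I,II,III} for the existence and the basic properties of the limit, and we do not reprove these.

Our coupling joins two known ones: the CLE percolations of Miller, Sheffield and Werner \cite{MSW}, and the loop-soup construction of Sheffield and Werner \cite{SW}. Both appear in \cite[Section~5]{I}, where they serve to control the shapes of loops rather than distances. The exploration in our Section~\ref{sec:cpi} is a variant of the one used there. Taking the union of two Markovian explorations, and measuring the difference between nested ones by conformal radii, are devices from the theory of local sets of the Gaussian free field \cite{SS,ASW}.

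\subsection{Setup}

We work in the unit disk $\BD$. All ensembles are non-nested. Unless we speak of a curve, we identify a loop with the compact set made of the loop and the points around which it winds. An \emph{arc} of $\partial\BD$ is closed and of positive length, and may be the whole circle.

Let $\Gamma^\kappa$ be a $\CLE_\kappa$ with $\kappa\in(4,8)$, and let $\Gamma^4$ be a $\CLE_4$. The index $i$ always ranges over $\{\kappa,4\}$, and $\SL^i(w)$ is the loop of $\Gamma^i$ around $w$. We set
\[
\eps=\kappa-4,\qquad h=\ka_\kappa^{-1}=\BP[\SL^\kappa(0)\cap\partial\BD\neq\emptyset]=1-\frac{\sin(\pi(\kappa/4+8/\kappa))}{\sin(\pi(\kappa/4-1))}.
\]
The formula is from \cite{ASYZ}. It gives $h=\eps/2+O(\eps^2)$.

Let $d^\kappa$ be $h$ times the graph distance on $\Gamma^\kappa$, and let $d^4$ be the metric on $\Gamma^4$ of \cite{III}. We abbreviate $d^i(\SL^i(x),\SL^i(y))$ to $d^i(x,y)$. For a compact $K\subset\overline\BD$ we put $d^i(K,w)=0$ if $w\in K$. Otherwise:
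\begin{itemize}
\item $d^\kappa(K,w)$ is $h$ times the least number of loops in a chain of touching loops that starts with a loop meeting $K$ and ends with $\SL^\kappa(w)$;
\item $d^4(K,w)$ is the infimum of the $t$ such that $K$ meets the closure of the union of the loops within distance $t$ of $\SL^4(w)$.
\end{itemize}
For an arc $I$, the ball $\SB^i_t(I)$ is the closure of the union of $I$ and the loops of $\Gamma^i$ within distance $t$ of $I$.

The letters $C$ and $c$ denote positive universal constants that may change from line to line. We always assume that $\eps$ is smaller than a universal constant.

\subsection{Main results}

\begin{theorem}[Polynomial rate of convergence]\label{thm:main}
There are $C,c>0$ such that, for all $\kappa>4$ close enough to $4$, there is a M\"obius invariant coupling of $\Gamma^\kappa$ and $\Gamma^4$ in which
\[
\sup_{x,y\in\BD}\BE\bigl|e^{-d^\kappa(x,y)}-e^{-d^4(x,y)}\bigr|+\sup_{I,\,x\in\BD}\BE\bigl|e^{-d^\kappa(I,x)}-e^{-d^4(I,x)}\bigr|\le C(\kappa-4)^c.
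\]
Here $I$ ranges over the arcs of $\partial\BD$.
\end{theorem}

By conformal invariance, the theorem holds with the same constants in every simply connected domain other than the plane. The exponential only serves to make the distances bounded, and it can be removed on compact sets.

\begin{corollary}\label{cor:main}
For each compact $Q\subset\BD$ there is $b>0$ such that the following holds in this coupling for all $\kappa$ close enough to $4$. For every deterministic set $Z\subset Q$ of at most $(\kappa-4)^{-b}$ points,
\[
\BP\Bigl[\max_{x,y\in Z}|d^\kappa(x,y)-d^4(x,y)|>(\kappa-4)^b\Bigr]\le(\kappa-4)^b.
\]
In particular, the laws of the two distance matrices are within $(\kappa-4)^b$ in the L\'evy--Prokhorov metric associated with the supremum norm.
\end{corollary}

For the distance to the boundary we obtain an explicit exponent in the same coupling.

\begin{theorem}\label{thm:boundary}
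For all $x\in\BD$, we have $\BE|d^\kappa(\partial\BD,x)-d^4(\partial\BD,x)|\le C\sqrt{\kappa-4}\,\log\frac1{\kappa-4}$.
\end{theorem}

A power of $\kappa-4$ is the correct form for the error.

\begin{proposition}\label{prop:lower}
Let $x\ne y$. There is no family of couplings for which $\BE|e^{-d^\kappa(x,y)}-e^{-d^4(x,y)}|=o(\kappa-4)$ as $\kappa\downarrow4$.
\end{proposition}

\begin{remark}
We do not determine the best exponent. The value of $c$ given by the proof is small, and Proposition~\ref{prop:lower} only shows that it cannot exceed $1$. We expect the exponent to be $1$ for the convergence of the laws and $1/2$ for our coupling. Neither statement is proved here.
\end{remark}

\subsection{Techniques and strategy of proof}

The law of a single distance can be studied by growing a metric ball. This does not give the joint law of several distances, because balls with different centers overlap. We therefore need one coupling in which all balls can be followed at once. We build $\Gamma^\kappa$ and $\Gamma^4$ on top of a common $\CLE_{16/\kappa}$. A ball for either metric is then almost a Markovian exploration for the other ensemble.

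The main idea is to grow a $d^\kappa$-ball and a $d^4$-ball together, the second one with a delay. Each ball captures a given point $w$ at a rate equal to its harmonic measure seen from $w$. The union of the two balls does the same, except when $w$ is captured by one ball while it is very close to the other. For a given configuration, this can only happen for a few values of the delay. So there is a small delay for which the union grows at essentially the speed of a single ball, and this forces the two balls to nearly coincide.

For balls around $\partial\BD$ this proves Theorem~\ref{thm:boundary}. For balls around an arc it gives an error $o(s)$ at a small radius $s$, which we iterate. Finally, we express the distance between two loops through distances to short boundary arcs in the complement of a ball around $\partial\BD$.

\subsection{Outline}

\emph{Section~\ref{sec:prelim}} collects the known results that we use. \emph{Section~\ref{sec:coupling}} defines the coupling and proves its Markov properties. \emph{Section~\ref{sec:growth}} contains estimates on balls that are uniform in $\kappa$. \emph{Section~\ref{sec:hulls}} shows that a ball of one ensemble hardly grows when we add the loops of the other ensemble that meet it. \emph{Section~\ref{sec:race}} carries out the argument with delays. \emph{Sections~\ref{sec:arc} and~\ref{sec:loops}} prove Theorem~\ref{thm:main} for arcs and for pairs of loops.

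\section{Preliminaries}\label{sec:prelim}

\subsection{Harmonic measure}

For a compact $K\subset\overline\BD$, let $\theta_w(K)$ be the probability that a Brownian motion started at $w$ and stopped on $\partial\BD$ meets $K$, its endpoint included. Let $\Theta_w(K)=\theta_w(K)+\mathbf 1_{w\in K}$. If $K\subset K'$, then for any $K''$,
\begin{equation}\label{eq:submod}
\theta_w(K'\cup K'')-\theta_w(K\cup K'')\le\theta_w(K')-\theta_w(K),
\end{equation}
and likewise for $\Theta_w$.

We call $K$ \emph{attached} if it is compact, connected and meets $\partial\BD$. Each component $U$ of $\BD\setminus K$ is then simply connected. The set $\partial U\setminus K$ is empty or an open interval of $\partial\BD$, since a crosscut of $U$ between two such intervals would disconnect $K$. The remaining prime ends of $U$ form its \emph{active arc} $I_U$. Seen from $w\in U$, this arc has harmonic measure $\theta_w(K)$. A subset of $U$ accumulates on $K$ if and only if it accumulates on $I_U$ in the prime end topology.

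Write $\Delta(p,r)=\{z\in\overline\BD:|z-p|<r\}$. Given an arc $I$, a point $p\in\partial\BD\setminus I$ and $\rho\le1/8$, we put
\[
r_p=\rho\dist(p,I),\qquad \Delta_p^\rho=\Delta(p,r_p),\qquad w_p=(1-3r_p/2)p.
\]

\begin{lemma}\label{lem:harm}
\begin{enumerate}[label=(\roman*)]
\item We have $\theta_{w_p}(I)\le C\rho$. There is a universal $\theta_*>0$ such that $\theta_{w_p}(K)\ge\theta_*$ for every attached $K\supset I$ that meets $\Delta^\rho_p$.
\item For each $a>0$ there is $r>0$ such that every continuum $\Phi\subset\overline\BD$ with $\theta_0(\Phi)\le1-a$ misses $\Delta(p,r)$ for some $p\in\partial\BD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound follows from the Poisson kernel. With probability bounded below, two independent Brownian motions from $w_p$ stay in $\Delta(p,2r_p)\setminus\Delta(p,r_p)$ and reach $\partial\BD$ on opposite sides of $p$. At least one of them then meets $K$.

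(ii) We may assume that $\Phi$ comes close to $\partial\BD$. After adding a short radial segment and halving $a$, we may assume that it is attached. Let $f$ map $\BD$ conformally onto the component of $0$ in $\BD\setminus\Phi$, with $f(0)=0$. It extends by reflection across an interval of length $2\pi a$ which is mapped into $\partial\BD\setminus\Phi$. Let $\zeta$ be the midpoint of this interval. Since $|f(\zeta)-f(0)|=1$, the distortion theorem bounds $|f'(\zeta)|$ below in terms of $a$. Koebe's one-quarter theorem gives the claim with $p=f(\zeta)$.
\end{proof}

\subsection{Conformal loop ensembles}

A CLE is locally finite: only finitely many loops have diameter larger than a given positive number. So the union $[K]^i$ of a compact set $K$ and the loops of $\Gamma^i$ that meet it is compact. We call it the \emph{hull} of $K$.

A random attached set $K$ is a \emph{Markov set} for a loop ensemble if two conditions hold. First, each loop lies in $K$ or in the closure of a component of $\BD\setminus K$. Second, given $K$ and the loops in $K$, the restrictions to these components are independent CLEs.

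Let $\mathcal H$ be a $\sigma$-algebra independent of the ensemble. A random attached set $K$ is a \emph{stopping set relative to $\mathcal H$} if the following holds whenever $O$ is a finite union of closed dyadic squares intersected with $\overline\BD$, with relative interior $O^\circ$. The event $\{K\subset O^\circ\}$, and $K$ on this event, are determined by $\mathcal H$ and the loops that meet $O^\circ$.

We use the following facts.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C:markov} The hull of a deterministic attached set is a Markov set; see \cite{SW} for $\kappa\le4$ and \cite[Lemma~3.2]{GMQ} for $\kappa>4$. By the usual approximation from outside by dyadic sets, the same holds for the hull of a stopping set $K$, and one may also condition on $K$ and $\mathcal H$. The loops may carry conditionally independent decorations. In particular, $d^\kappa(\partial\BD,w)/h$ is geometric with mean $1/h$.
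\item\label{C:cr} Let $m_\kappa$ be the mean of $-\log\CR(\SL^\kappa(0))$, where $\CR$ is the conformal radius at $0$ of the component of $0$ in the complement of the curve. It is a smooth function of $\kappa\in(8/3,8)$. For $\kappa=4$, the variable $-\log\CR$ has the law of the exit time of $(-\pi,\pi)$ by a standard Brownian motion, so $m_4=\pi^2$ \cite{SSW}.
\item\label{C:ed} If $\lambda$ is the extremal distance between $\SL^4(0)$ and $\partial\BD$, then $2\pi\lambda$ has the law of the last zero of this Brownian motion before the exit time \cite{ALS}. Hence $\BP[\lambda\le u]\le C\sqrt u$.
\item\label{C:soup} For $\kappa\in(8/3,4]$, the outer boundaries of the outermost clusters of a Brownian loop soup of intensity $(3\kappa-8)(6-\kappa)/(2\kappa)$ form a $\CLE_\kappa$, and distinct clusters are at positive distance \cite{SW}. Given these boundaries, the Brownian loops that lie strictly inside one of them form a loop soup of the same intensity \cite[Theorem~1]{QW}.
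\item\label{C:cross} For $p\in\partial\BD$ and $r<R\le1$, the probability that a loop of $\Gamma^4$ meets both $\Delta(p,r)$ and the complement of $\Delta(p,R)$ is at most $Cr/R$.
\end{enumerate}
To see \ref{C:cross}, take an independent one-sided restriction sample of exponent $1/4$ based on $\partial\BD\cap\Delta(p,2r)$. It encloses $\Delta(p,r)$ with probability bounded below. The outer boundary of its hull is an $\SLE_4$ \cite[Theorem~1]{WWb}, which leaves $\Delta(p,R)$ with probability at most $Cr/R$ \cite{AK}.

\subsection{The $\CLE_4$ metric}

A continuous path is \emph{admissible} if it avoids the interiors of the loops of $\Gamma^4$ and its points on loops are dense in it. Its length is the supremum of $\sum_jd^4(\SL_{j-1},\SL_j)$ over finite sequences of loops that it visits in order. The following properties are proved in \cite{I,II,III}.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D:conv} The metric $d^4$ is a measurable function of $\Gamma^4$ that commutes with conformal maps, and $d^4(\partial\BD,w)$ is exponential with mean $1$. Fix countably many arcs $I$. Along some sequence $\kappa\downarrow4$, the variables $d^\kappa(x,y)$ and $d^\kappa(I,x)$, for rational $x$ and $y$, converge jointly in law to their analogues for $d^4$.
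\item\label{D:geo} Balls around loops and arcs are connected, and a loop that meets such a ball belongs to it. We have $d^4(\SB^4_t(I),w)=(d^4(I,w)-t)^+$. The distance from a loop to another loop or to an arc is the length of an admissible path, called a geodesic. Geodesics between loops avoid $\partial\BD$.
\item\label{D:local} Let $V\subset\BD$ be a deterministic simply connected domain. Remove from $V$ the closure of the union of the loops not contained in $V$, and let $V'$ be a component of what remains. Then the infimum of the lengths of admissible paths in $V'$ is the $\CLE_4$ metric of $\Gamma^4|_{V'}$.
\end{enumerate}
By \ref{D:geo}, $d^4([K]^4,w)=d^4(K,w)$. The identity $d^\kappa(\SB^\kappa_t(I),w)=(d^\kappa(I,w)-t)^+$ is immediate for $t\in h\mathbb N$. For such $t$ we also have
\begin{equation}\label{eq:exp}
t-t^2\le\BP[d^i(\partial\BD,w)\le t]\le t.
\end{equation}

\begin{lemma}\label{lem:markov}
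Let $K$ be a Markov set for $\Gamma^i$. On $\{w\notin K\}$, let $U$ be the component of $w$ in $\BD\setminus K$, and let $d^i_U$ be the metric of the ensemble $\Gamma^i|_U$.
\begin{enumerate}[label=(\roman*)]
\item For loops in $U$ we have $d^i\le d^i_U$, with equality if some $d^i$-geodesic between them avoids $K$.
\item $d^i(K,w)=d^i_U(I_U,w)$.
\item On an extended probability space there is a point $\xi\in\partial U$ with $d^i(\{\xi\},w)\le d^i_U(\partial U,w)$. Given the conditioning in the Markov property, $\xi$ is distributed according to harmonic measure from $w$ and is independent of $d^i_U(\partial U,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=\kappa$, (i) and (ii) hold because a chain of loops cannot leave $\overline U$ without meeting $K$.

Let $i=4$. Apply \ref{D:local} to $d^4$ and, given $K$, to $d^4_U$, for all dyadic Jordan domains $V\Subset U$. By local finiteness, an admissible path in $U$ lies in one of the resulting components $V'$, together with the loops it meets. So it has the same length for both metrics. Since geodesics between loops avoid the boundary, this proves (i), and hence the inequality $\le$ in (ii). For the converse, let $t>d^4(K,w)$. Take geodesics of length at most $t$ from $\SL^4(w)$ to loops arbitrarily close to $K$, and stop them if they meet $K$. They show that the $d^4_U$-ball of radius $t$ accumulates on $K$, and so on $I_U$.

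For (iii), map $(U,w)$ to $(\BD,0)$. Choose measurably a point $\zeta$ at which a geodesic from the loop around $0$ to $\partial\BD$, viewed as a curve, first reaches the circle. If we rotate the configuration by an independent uniform angle before choosing, and rotate back afterwards, then $\zeta$ is uniform and independent of the distance. Let $\xi$ be the radial limit at $\zeta$ of the map back to $U$. The image of any curve ending at $\zeta$ accumulates at $\xi$, by Lindel\"of's theorem \cite[Section~2.5]{Pom}. The inequality now follows from (i).
\end{proof}

We call $\xi$ the \emph{root} of $w$ in $U$. With $U=\BD$, it gives
\begin{equation}\label{eq:root}
\BP[d^i(I,w)\le t]\ge\theta_w(I)\,\BP[d^i(\partial\BD,w)\le t].
\end{equation}

\subsection{CLE percolations}\label{sec:perc}

Let $\tk=16/\kappa$. Sample $\Gamma^\kappa$. In each component of the region surrounded by each of its curves, sample an independent boundary conformal loop ensemble $\mathrm{BCLE}_{\tk}(-\tk/2)$. Keep its true loops, which touch that curve, and restart the whole construction independently in each of its false loops. The kept loops form a $\CLE_\tk$ \cite[Theorem~7.8]{MSW}. We denote it by $\tG$, and its loop around $w$ by $\tL(w)$. The construction is conformally invariant.

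It can be explored from any boundary point by a branching $\SLE_\tk(\tk-6)$. The branches are continuous curves that trace each loop of $\tG$ they meet, and two branches agree until their targets are separated. We use two properties of this construction; see \cite{MSW} and \cite[Sections~5.3.2 and~5.4.1]{I}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:surround} A curve of $\Gamma^\kappa$ that touches a loop of $\tG$ surrounds it.
\item\label{P:restart} Stop the branch targeted at $w$ at a stopping time at which no loop of $\tG$ is partially traced. Suppose that $\tL(w)$ has not been traced, and let $V$ be the unexplored component of $w$. Given the branch and the loops of $\tG$ outside $V$, the domain $V$ carries a copy $(\Gamma^\kappa_V,\tG_V)$ of the construction. We have $\tG_V=\tG|_V$, and each piece of a curve of $\Gamma^\kappa$ that is contained in $V$ is contained in a curve of $\Gamma^\kappa_V$.
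\end{enumerate}

\section{The coupling}\label{sec:coupling}

In this section we define the coupling and show that balls for the two metrics can be explored together.

Realize $\tG$ by a loop soup as in \ref{C:soup}, conditionally independent of the rest of the construction given $\tG$. Its intensity is $1-3\eps^2/(2\kappa)$. Add an independent loop soup $\mathcal S$ of intensity $3\eps^2/(2\kappa)$, and let $\Gamma^4$ be the $\CLE_4$ of the union. This is the coupling of Theorems~\ref{thm:main} and~\ref{thm:boundary}.

A loop of $\mathcal S$ that meets a curve of $\tG$ almost surely meets the corresponding cluster. So $\Gamma^4$ is also obtained from the clusters formed by $\mathcal S$ and the filled loops of $\tG$. All our distances are thus functions of the triple $(\Gamma^\kappa,\tG,\mathcal S)$, whose law is M\"obius invariant.

\begin{proposition}\label{prop:coupling}
Let $A=\SB^\kappa_t(I)$ with $t\in h\mathbb N$, and let $B=\SB^4_u(I)$ with $u\ge0$.
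\begin{enumerate}[label=(\roman*)]
\item Given $A$ and the loops in it, the restrictions of $(\Gamma^\kappa,\tG,\mathcal S)$ to the components of $\BD\setminus A$ are independent conformal copies of the triple. We write $\Gamma'$ for the union of the $\CLE_4$'s that they define.
\item The set $[A]^4$ is a Markov set for both $\Gamma'$ and $\Gamma^4$, and these ensembles coincide outside it.
\item The set $B$ is a stopping set for $\Gamma^4$, and also for $\tG$ relative to $\sigma(\mathcal S)$.
\item The sets $B$ and $[A]^4\cup B$ are Markov sets for $\Gamma^4$. The sets $[B]^\kappa$ and $A\cup[B]^\kappa$ are Markov sets for $\Gamma^\kappa$. For each of the two unions, one may also condition on $A$ and $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{1}{The ball $A$} The loops of $\tG$ are conditionally independent decorations of the loops of $\Gamma^\kappa$. The set $A$ is the hull of the stopping set $A^-=\SB^\kappa_{t-h}(I)$. So (i) follows from \ref{C:markov} and the restriction property of $\mathcal S$.

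Condition further on the set $\mathcal X$ of loops of $\mathcal S$ that meet $A$, which is independent of $\Gamma'$ given $A$. Let $H$ be the hull of $A\cup\bigcup\mathcal X$ for $\Gamma'$. It is a Markov set for $\Gamma'$. A cluster of the soup restricted to $\BD\setminus A$ either meets a loop of $\mathcal X$ or is a cluster of the whole soup. Hence $[A]^4$ is the union of $H$ and those components of $\BD\setminus H$ that are surrounded by a cluster contained in $H$. These components are determined by the loops in $H$, and in the others $\Gamma'$ and $\Gamma^4$ coincide. This proves (ii).

\step{2}{The ball $B$} Let $O$ be a dyadic set with $I\subset O^\circ$. Remove from $O^\circ$ the loops of $\Gamma^4$ not contained in it, and let $O^\star$ be the remaining component that contains $I$. The set $O^\star$ and the loops in it are determined by the loops of $\Gamma^4$ that meet $O^\circ$. They are also determined by the loops of $\tG$ and $\mathcal S$ that meet $O^\circ$. Indeed, we get the same component if we form the clusters of these loops and remove the closure of those whose filling is not contained in $O^\circ$.

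By \ref{D:local}, applied to small neighborhoods of points and of loops, these data determine the lengths of admissible paths in $O^\star\cap\BD$. Let $B^\star$ be the ball of radius $u$ around $I$ defined with such paths only. If $B\subset O^\circ$, then $B\subset O^\star$ by \ref{D:geo}. Since $B$ contains the geodesics from its loops to $I$, we then have $B^\star=B$. If $B\not\subset O^\circ$, then these geodesics leave every compact subset of $O^\star$, and so does $B^\star$. This proves (iii).

\step{3}{The unions} By (ii) and (iii), we can condition on $A$, on $[A]^4$ and on the loops in it, and then apply \ref{C:markov} to $B$ in the remaining components. This gives the statement for $\Gamma^4$.

A loop of $\tG$ that meets $O^\circ$ decorates a loop of $\Gamma^\kappa$ that meets $O^\circ$. So $B$ and $A^-\cup B$ are stopping sets for the decorated $\Gamma^\kappa$ relative to $\sigma(\mathcal S)$. Their hulls are $[B]^\kappa$ and $A\cup[B]^\kappa$.
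\end{proof}

\section{On the growth of balls around an arc}\label{sec:growth}

The estimates of this section concern each ensemble separately. Their constants do not depend on $\kappa$.

\begin{proposition}\label{prop:growth}
There is $\rho_0\in(0,1/8]$ such that the following hold for every arc $I$ and all $x,y\in\BD$.
\begin{enumerate}[label=(\roman*)]
\item $\BP[d^i(I,x)\le t]\le Ce^{Ct}\theta_x(I)^{3/4}$ and $\BP[d^i(I,x)>t]\le3e^{-t\theta_x(I)}$ for all $t\ge0$.
\item $\BP[\SB^i_t(I)\cap\Delta^\rho_p\ne\emptyset]\le Ct\rho^{3/4}$ for $t\le1$, $\rho\le\rho_0$ and $p\in\partial\BD\setminus I$.
\item The probability that $d^i(I,x)+d^i(I,y)<\min(t,d^i(x,y))$ is at most $Ce^{Ct}(\theta_x(I)\theta_y(I))^{3/4}$.
\end{enumerate}
\end{proposition}

Choosing $t$ to be a small multiple of $\log(1/\theta_x(I))$ in (i), we obtain
\begin{equation}\label{eq:psi}
\BE e^{-d^i(I,x)}\le C\theta_x(I)^c.
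\end{equation}

We first treat a single layer of loops. As in \cite{AK}, we compare approaching a boundary point with hitting a boundary interval. What we need in addition is the factor $\eps$.

\begin{lemma}\label{lem:sle}
There is a universal $R$ such that, for an arc $J$ of length $\ell$ and $\rho\ge R\ell$, the probability that a loop of $\Gamma^\kappa$ of diameter at least $\rho$ meets $J$ is at most $C\eps(\ell/\rho)^{7/8}$.
\end{lemma}

\begin{proof}
\step{1}{Reduction to SLE} Map $\BD$ to the upper half-plane, $J$ to $[0,\infty]$, and the point opposite to the midpoint of $J$ to $-1$. The loops that meet $[0,\infty]$ lie between this half-line and an $\SLE_\kappa(\kappa-6)$ curve $\gamma$ from $0$ to $\infty$ with force point $0^+$ \cite{She}. Let $\sigma$ be the first time at which $\gamma$ is within distance $r$ of $-1$. It suffices to prove that $\BP[\sigma<\infty]\le C\eps r^{7/8}$ for all $r$ below a universal constant.

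Let $g_t$ be the Loewner maps, $W$ the driving function and $O$ the image of the force point. Put $X=O-W\ge0$. For a standard Brownian motion $\beta$,
\begin{equation}\label{eq:sde}
W_t=\sqrt\kappa\,\beta_t+\tfrac{6-\kappa}2\,O_t,\qquad X_t=\tfrac\eps2\,O_t-\sqrt\kappa\,\beta_t,
\end{equation}
and $O$ is increasing. Let $b=-1-3r$, and set
\[
Y_t=\frac{g_t(-1)-g_t(b)}{W_t-g_t(b)},\qquad F(y)=\int_0^yv^{8/\kappa-2}(1-v)^{-4/\kappa}\,dv.
\]
By It\^o's formula, $F(Y)$ would be a local martingale if $W$ were $\sqrt\kappa\beta$. The additional term in $W$ is increasing, and $F(Y)$ is a decreasing function of $W$. So $F(Y)$, stopped when $-1$ is swallowed, is a bounded supermartingale. Also $F(y)\asymp y^{8/\kappa-1}$ on $[0,1/2]$, uniformly in $\kappa$.

\step{2}{$Y_\sigma$ is bounded below} If $\sigma<\infty$, then $-1$ has not been swallowed at time $\sigma$. The segment from $-1$ to $\gamma(\sigma)$ is a crosscut of the unexplored domain. It separates $(-\infty,b)$ from the boundary arc that runs rightwards from $-1$ to the tip. So every curve joining these two arcs crosses the half-annulus of radii $r$ and $3r$ around $-1$, and their extremal distance is at least $(\log3)/\pi$. This extremal distance is a function of $Y_\sigma$ which tends to $0$ with $Y_\sigma$. Hence $Y_\sigma\ge y_0$ for a universal $y_0\in(0,1/2]$.

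\step{3}{The factor $\eps$} Let $V_t=O_t-g_t(b)\ge1+O_t$, and let $\tau$ be the first time at which $X_t\ge V_t/2$. Up to time $\tau$ we have $Y_t\le6r/V_t$, because $g_t(-1)-g_t(b)\le3r$. If $6r<y_0$, then $\sigma<\infty$ implies $\tau<\sigma$. Optional stopping gives
\[
\BP[\sigma<\infty]\le C\,\BE\bigl[(r/V_\tau)^{7/8};\tau<\infty\bigr].
\]
If $V_\tau\in[2^j,2^{j+1})$, then $X$ reaches $2^{j-1}$ before $O$ reaches $2^{j+1}$. Since $X-\eps O/2$ is a martingale by \eqref{eq:sde}, this has probability at most $2\eps$. We conclude by summing over $j\ge0$.
\end{proof}

\begin{lemma}\label{lem:lyap}
For all $t\ge0$, we have $\BE[\theta_w(\SB^\kappa_t(I))^{3/4}]\le e^{Ct}\theta_w(I)^{3/4}$.
\end{lemma}

\begin{proof}
Given a ball that does not contain $w$, the next layer in the component of $w$ consists of the loops that meet the active arc. By \ref{C:markov} it is therefore enough to treat $t=h$ and $w=0$. Write $\theta=\theta_0(I)$, $\theta'=\theta_0(\SB^\kappa_h(I))$ and $\ell=2\pi\theta$. Let $\rho^*$ be the largest diameter of a loop that meets $I$.

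On $\{\rho^*\ge R\ell\}$ we have $\theta'\le C\rho^*$. By Lemma~\ref{lem:sle}, this event contributes at most $C\eps\theta^{3/4}$ to $\BE[\theta'^{3/4}]$.

For $n\ge1$, put $\rho_n=2^{-n}R\ell$ and cut $I$ into $2^n$ equal arcs $J$. Each $J$ meets a loop of diameter in $[\rho_n,2\rho_n)$ with probability at most $C\eps$. A Brownian motion from $0$ comes within distance $2\rho_n$ of $J$ and then exits $\BD$ outside $I$ with probability at most $C\rho_n\min(1,\rho_n/\dist(J,\partial\BD\setminus I))$. The sum of these bounds over $J$ is at most $Cn\rho_n$. Hence
\[
\BE[\theta'-\theta;\rho^*<R\ell]\le C\eps\sum_nn\rho_n\le C\eps\theta.
\]
As $\theta'^{3/4}-\theta^{3/4}\le\theta^{-1/4}(\theta'-\theta)$, we get $\BE[\theta'^{3/4}]\le(1+Ch)\theta^{3/4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
\step{1}{The case $i=\kappa$} If $d^\kappa(I,x)\le t$, then $\theta_x(\SB^\kappa_t(I))=1$. So Lemma~\ref{lem:lyap} gives the first bound in (i). By \eqref{eq:root}, each layer captures $x$ with conditional probability at least $h\theta_x(I)$. This gives the second bound, as in \cite[Section~4.1]{I}.

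Next, apply Markov's inequality to the nonnegative variable $\theta_{w_p}(\SB^\kappa_t(I))^{3/4}-\theta_{w_p}(I)^{3/4}$. If $\rho_0$ is small enough, Lemmas~\ref{lem:lyap} and~\ref{lem:harm}(i) give
\begin{equation}\label{eq:creep}
\BP[\theta_{w_p}(\SB^\kappa_t(I))\ge\theta_*/2]\le Ct\rho^{3/4}\qquad(t\le2,\ \rho\le\rho_0).
\end{equation}
This implies (ii), by Lemma~\ref{lem:harm}(i).

For (iii), let $G$ be the union of the loops within distance $d^\kappa(I,x)-h$ of $\SL^\kappa(x)$. It meets $I$ and is a stopping set. Its hull $[G]^\kappa$ is the ball of radius $d^\kappa(I,x)$ around $\SL^\kappa(x)$. On the event in (iii), a shortest chain from $\SL^\kappa(y)$ to $I$ does not meet this hull, since otherwise $d^\kappa(x,y)\le d^\kappa(I,x)+d^\kappa(I,y)$. So it is a chain in the component $U$ of $y$ in $\BD\setminus[G]^\kappa$, and it ends on $I\cap(\partial U\setminus[G]^\kappa)$. This set consists of at most two intervals, each of harmonic measure at most $\theta_y(I)$ in $U$. We apply (i) in $U$ given the loops of $[G]^\kappa$, and then apply (i) to $d^\kappa(I,x)$.

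\step{2}{The case $i=4$} Since $\SL^4(\cdot)$ is almost surely constant near any fixed point, we may take $x$ and $y$ rational. The event in (ii) implies that $d^4(I,z)<2t$ for some rational $z\in\Delta^\rho_p$. The first event in (i) implies that $d^4(I,x)<t+1$. These two conditions and the two remaining events are open in the product topology. So the bounds pass to the limit by \ref{D:conv}.
\end{proof}

\section{The two ensembles have almost the same hulls}\label{sec:hulls}

The balls of one ensemble become Markov sets for the other only after we take their hulls. The goal of this section is to show that this changes little.

\begin{proposition}\label{prop:hull}
Let $A$ and $B$ be as in Proposition~\ref{prop:coupling}, and let $\delta=C\eps\log(1/\eps)$ with $C$ large enough. For every $w\in\BD$:
\begin{enumerate}[label=(\roman*)]
\item $\BP[w\in[A]^4\setminus A]\le\delta$;
\item $\BP[w\in[B]^\kappa\setminus B]\le\delta$;
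\item $\BE[\Theta_w([A]^4)-\Theta_w(A)]\le C\eps^{1/4}$ if the radius of $A$ is at most $1$.
\end{enumerate}
\end{proposition}

By M\"obius invariance we take $w=0$ in the proofs.

\subsection{Adding the loops of the $\CLE_4$}

\begin{proof}[Proof of Proposition~\ref{prop:hull}(i)]
On $\{0\notin A\}$, let $U$ be the component of $0$ in $\BD\setminus A$ and let $\SL'$ be the loop of $\Gamma'$ around $0$. It contains $\tL(0)$.

\step{1}{No loop of $\mathcal S$ joins $\SL'$ to $A$} In this case $\SL'$ bounds a cluster of the whole soup. If $0\in[A]^4$, this cluster is not outermost. By \ref{C:soup}, the Brownian loops strictly inside $\SL^4(0)$ form a loop soup. Let $\SL''$ be the loop around $0$ of its $\CLE_4$. Then $\tL(0)\subset\SL'\subset\SL''$, so that
\[
\Xi:=\log\frac{\CR(\SL^4(0))}{\CR(\tL(0))}\ \ge\ \log\frac{\CR(\SL^4(0))}{\CR(\SL'')}=:\Xi'.
\]
By \ref{C:cr}, the nonnegative variable $\Xi$ has mean $m_\tk-m_4\le C\eps$, and $\BP[\Xi'\le v]\le2e^{-\pi^2/(2v)}$. With $v=1/\log(1/\eps)$, we get $\BP[\Xi\ge\Xi']\le C\eps\log(1/\eps)$.

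\step{2}{Some loop of $\mathcal S$ joins $\SL'$ to $A$} Given $A$ and $\SL'$, this has probability at most $\eps^2M$, where $M$ is the Brownian loop measure of the loops in $\BD$ that meet both sets.

Let $\lambda$ be the extremal distance between $\SL'$ and $\partial U$, and let $\lambda_1=\min(\lambda,1)$. Let $f$ map $\{1<|z|<e^{2\pi\lambda}\}$ conformally onto $U\setminus\SL'$. Take $n=\lceil C/\lambda_1\rceil$ equally spaced points $z_j$ on the circle $\{|z|=1+\lambda_1\}$, and put $r_j=\lambda_1|f'(z_j)|/8$. By Koebe's theorems, the disks of centers $f(z_j)$ and radii $r_j$ cover the image of this circle. The disks of radii $2r_j$ lie in $U\setminus\SL'$, and consecutive radii are comparable. As the disks surround $\SL'$, we have $r_j\ge C^{-n}\diam\SL'$ for all $j$.

A loop counted by $M$ crosses one of the annuli of radii $r_j$ and $2r_j$. The loops in $\BD$ that cross an annulus of radii $r$ and $2r$ have measure at most $C\log\log(100/r)$ \cite{FL}. Hence
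\[
M\le Cn\log\bigl(n+\log(2/\diam\SL')\bigr).
\]
By \ref{C:ed} in $U$, we have $\BP[0\notin A,\ n\ge k]\le Ck^{-1/2}$. By \ref{C:cr}, $\log(2/\diam\tL(0))$ has bounded mean. So, outside an event of probability $C\eps$, both $n$ and $\log(2/\diam\SL')$ are at most $\eps^{-2}$. The probability of the event of this step is thus at most
\[
C\eps+C\eps^2\log(1/\eps)\,\BE[n;0\notin A,\ n\le\eps^{-2}]\le C\eps\log(1/\eps).\qedhere
\]
\end{proof}

\subsection{Adding the loops of the $\CLE_\kappa$}\label{sec:cpi}

Let $\mathcal E$ be the event that $\tL(0)$ touches the curve $\SL^\kappa(0)$. If it fails, then $0$ lies in a false loop inside $\SL^\kappa(0)$, where the construction of $\tG$ starts afresh. Taking means of logarithms of conformal radii, we get $m_\tk\ge m_\kappa+\BP[\mathcal E^c]\,m_\tk$. By \ref{C:cr},
\begin{equation}\label{eq:E}
\BP[\mathcal E^c]\le C\eps.
\end{equation}

\begin{lemma}\label{lem:cpi}
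Let $O$ be a deterministic dyadic set such that $O^\circ$ is connected and meets $\partial\BD$. Let $T$ be the event that $\mathcal E$ holds, $\SL^\kappa(0)$ meets $O^\circ$, and $\tL(0)$ does not meet $O$. Given the loops of $\tG$ that meet $O^\circ$, the probability of $T$ is at most $h$.
\end{lemma}

\begin{proof}
\step{1}{An exploration} We may assume that $0\notin O$. List the rational points of $O^\circ\cap\BD$ as $q_0,q_1,\dots$, each of them infinitely often. We define simply connected domains $\BD=V_0\supset V_1\supset\cdots$, each of which contains $0$ or is empty. If $q_n\notin V_n$, we set $V_{n+1}=V_n$.

Suppose that $q=q_n\in V_n$. Let $\phi$ map $(V_n,q)$ conformally onto $(\BD,0)$. Let $F$ be the component of $0$ in $V_n\setminus O$, and let $\Phi$ be the closure of $\phi(F)$. With a probability $a_q>0$ that depends only on $q$ and $O$, a Brownian motion from $q$ stays in $O^\circ$ until it reaches $\partial\BD$. Stop such a path on $\partial V_n$. Its image under $\phi$ avoids $\Phi$. This is also true of its endpoint, because a small circle around the exit point contains a crosscut that separates the end of the path from $F$. By Lemma~\ref{lem:harm}(ii), $\Phi$ misses a set $\Delta(p,r_q)$ with $p\in\partial\BD$, where $r_q>0$ depends only on $a_q$.

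In these coordinates, run the branch from $p$ targeted at $\phi(0)$ until it leaves $\Delta(p,r_q/2)$. If it is then tracing a loop of $\tG$, let it finish this loop. If $\tL(0)$ has been traced, set $V_{n+1}=\emptyset$. Otherwise let $V_{n+1}$ be the unexplored component of $0$, in which \ref{P:restart} provides a new copy of the construction. A loop of $\tG$ that contains $0$ and misses $O$ is contained in $F$, so it is not traced. Hence no $V_n$ is empty on $T$.

\step{2}{Every rational $q\in O^\circ$ eventually leaves $V_n$} Until it leaves $\Delta(p,r_q/2)$, the branch has a law that does not depend on its target. So, as long as $q$ stays in $V_n$, the steps with $q_n=q$ decrease the logarithm of the conformal radius of $V_n$ at $q$ by at least the successive terms of a sequence of positive i.i.d.\ variables. On the other hand, $V_n$ contains $\tL(q)$ whenever it contains $q$. This proves the claim.

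Let $\mathcal G_n$ be generated by the first $n$ steps and the loops of $\tG$ outside $V_n$. By the claim, the loops of $\tG$ that meet $O^\circ$ are measurable with respect to $\mathcal G_\infty=\bigvee_n\mathcal G_n$.

\step{3}{Conclusion} On $T$, the loop $\SL^\kappa(0)$ surrounds a rational point of $O^\circ$. So for large $n$ its curve is not contained in $V_n$. Since $\mathcal E$ holds, this curve has a piece that runs inside $V_n$ from $\tL(0)$ to $\partial V_n$. By \ref{P:restart} and local finiteness, this piece lies in one curve of $\Gamma^\kappa_{V_n}$. That curve touches $\partial V_n$, and it surrounds $0$ by \ref{P:surround}. Given $\mathcal G_n$, such a curve exists with probability at most $h$. Fatou's lemma gives $\BP[T\cap G]\le h\BP[G]$ for all $G\in\bigcup_n\mathcal G_n$. Hence $\BP[T\mid\mathcal G_\infty]\le h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hull}(ii)]
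Let $O_n$ be the union of the closed dyadic squares of side $2^{-n}$ that meet $B$, intersected with $\overline\BD$. Then $O_n^\circ$ is connected and contains $B$. By Proposition~\ref{prop:coupling}(iii), the event $\{O_n=O\}$ is determined by the loops of $\tG$ that meet $O^\circ$ and by the independent soup $\mathcal S$. Summing the bound of Lemma~\ref{lem:cpi} over $O$ gives
\[
\BP\bigl[\mathcal E,\ \SL^\kappa(0)\cap B\ne\emptyset,\ \tL(0)\cap O_n=\emptyset\bigr]\le h.
\]
If $0\notin B$, then $\tL(0)\subset\SL^4(0)$ misses $B$ by \ref{D:geo}, so it misses $O_n$ for large $n$. We let $n\to\infty$ and use \eqref{eq:E}.
\end{proof}

\subsection{From captured points to harmonic measure}

Let $G_K$ be the Green function of $\BD\setminus K$, with singularity $-\log|x-y|$. It vanishes between different components. Let $R_K(w)$ be minus the logarithm of the conformal radius at $w$ of the component of $w$.

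\begin{lemma}\label{lem:convert}
Let $K\subset K'$ contain the arc $I$. Suppose that both are Markov sets for one loop ensemble, with $\CLE_4$'s in their complements, and that $R_K(w)\mathbf 1_{w\notin K}$ is integrable for all $w$. Suppose that $\BP[w\in K'\setminus K]\le\eta\le1/2$ for all $w\in\BD$. Then, for $x\ne y$ and $\rho\le1/8$,
\begin{gather}
\BE[G_K(x,y)-G_{K'}(x,y);\,x,y\notin K']\le\pi^2\eta,\label{eq:green}\\
\BE[\Theta_0(K')-\Theta_0(K)]\le C\rho^{-1}\eta\log(1/\eta)+\sup_{p\in\partial\BD\setminus I}\BP[K'\cap\Delta^\rho_p\ne\emptyset].\label{eq:convert}
\end{gather}
\end{lemma}

The integrability holds in all our applications, because the component of $w$ contains $\tL(w)$.

\begin{proof}
Let $X\ge R_K(w)$ be minus the logarithm of the conformal radius of the loop around $w$. By \ref{C:cr}, $\BE[X;w\notin K]=\BE[R_K(w)+\pi^2;w\notin K]$, and likewise for $K'$. Subtracting these identities gives
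\[
\BE[R_{K'}(w)-R_K(w);w\notin K']=\BE[R_K(w)+\pi^2-X;w\in K'\setminus K]\le\pi^2\eta.
\]
The kernel $G_K-G_{K'}$ is positive semidefinite on $\BD\setminus K'$, with diagonal $R_{K'}-R_K$. Its value at $(x,y)$ is therefore at most the average of its values at $(x,x)$ and $(y,y)$. This proves \eqref{eq:green}.

The event $\{0\in K'\setminus K\}$ contributes at most $2\eta$ to \eqref{eq:convert}. On $\{0\notin K'\}$, we must bound the probability that a Brownian motion from $0$ meets $K'$ but not $K$. We decompose it according to the exit point $p\notin I$. The points with $\dist(p,I)\le\eta$ contribute at most $C\eta$. The points with $K'\cap\Delta^\rho_p\ne\emptyset$ contribute, in mean, at most the last term of \eqref{eq:convert}.

For any other $p$, the function $f=G_K(0,\cdot)-G_{K'}(0,\cdot)$ is nonnegative and harmonic in $\Delta^\rho_p\cap\BD$, and it vanishes on $\partial\BD$. The density of our event at $p$ is $\partial_nf(p)/(2\pi)$. By the boundary Harnack principle, this is at most $Cf((1-r_p/2)p)/r_p$. Its mean is at most $C\eta/r_p$ by \eqref{eq:green}. It remains to integrate over $\dist(p,I)>\eta$.
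\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hull}(iii)]
We apply \eqref{eq:convert} to $A\subset[A]^4$ and $\Gamma'$, with $\eta=\delta$ and $\rho=\eps^{2/3}$. If $[A]^4$ meets $\Delta^\rho_p$, then either $A$ meets $\Delta_p^{\sqrt\rho}$, or a loop of $\Gamma^4$ meets both $\Delta^\rho_p$ and the complement of $\Delta_p^{\sqrt\rho}$. By Proposition~\ref{prop:growth}(ii) and \ref{C:cross}, this has probability at most $C\rho^{3/8}=C\eps^{1/4}$. The other term in \eqref{eq:convert} is at most $C\eps^{1/3}\log^2(1/\eps)$.
\end{proof}

\section{Growing the two balls together}\label{sec:race}

This section contains the main argument. Fix an arc $I$ and a point $w$, and write
\[
t_\kappa=d^\kappa(I,w),\qquad t_4=d^4(I,w),\qquad A_k=\SB^\kappa_{kh}(I),\qquad B_j=\SB^4_{jh}(I),
\]
with $B_j=I$ for $j<0$. For an integer delay $m\ge0$, let $\tau_m=\min(t_\kappa,t_4+mh)$. Then $\tau_m>kh$ if and only if $w\notin A_k\cup B_{k-m}$.

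\begin{proposition}\label{prop:race}
For all integers $1\le M\le N$, there are a delay $m<M$ and numbers $r_k\ge0$ with $\sum_{k<N}r_k\le C\delta N/M$ such that, for $0\le k<N$,
\begin{equation}\label{eq:hazard}
\BP[kh<\tau_m\le(k+1)h]\le h\,\BE[\theta_w(A_k\cup B_{k-m});\tau_m>kh]+r_k.
\end{equation}
\end{proposition}

\begin{proof}
\step{1}{The exceptional events} For $j,k\ge0$, let
\begin{gather*}
E^\kappa_j=\{w\notin B_j,\ d^\kappa(B_j,w)\le2h\},\qquad E^4_k=\{w\notin A_k,\ d^4(A_k,w)\le h\},\\
E^\partial=\{d^\kappa(\partial\BD,w)\le2h\}\cup\{d^4(\partial\BD,w)\le h\},
\end{gather*}
and let $E^\kappa_j=\emptyset$ for $j<0$. We have $\BP[E^\partial]\le3h$. On $E^\kappa_j$, either $w\in[B_j]^\kappa\setminus B_j$, or $w$ lies outside the Markov set $[B_j]^\kappa$ and within $d^\kappa$-distance $h$ of it. The event $E^4_k$ splits in the same way. By Proposition~\ref{prop:hull}, Lemma~\ref{lem:markov}(ii) and \eqref{eq:exp},
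\begin{equation}\label{eq:ties}
\BP[E^\kappa_j]\le\delta+h,\qquad\BP[E^4_k]\le\delta+h.
\end{equation}

\step{2}{One step of the growth} For $k=0$ we can take $r_0=2h$. Fix $k\ge1$ and $m$, and write $A=A_k$ and $B=B_{k-m}$. The event on the left of \eqref{eq:hazard} is the union of
\[
H^\kappa_{k,m}=\{\tau_m>kh,\ t_\kappa=(k+1)h\}\quad\text{and}\quad H^4_{k,m}=\{\tau_m>kh,\ t_4\le(k-m+1)h\}.
\]
The second event is empty if $k<m$. Consider a Brownian motion from $w$ stopped on $\partial\BD$. Given $A$ and $B$, let $\omega_A$ be the probability that it meets $A$ strictly before any visit to $B$. Define $\omega_B$ symmetrically. The two events are disjoint, so
\begin{equation}\label{eq:omega}
\omega_A+\omega_B\le\theta_w(A\cup B).
\end{equation}

Suppose that $H^\kappa_{k,m}$ occurs, but neither $E^\kappa_{k-m}$ nor $E^\partial$ does. Then $w$ lies in a component $U$ of the complement of the Markov set $A\cup[B]^\kappa$, and $d^\kappa_U(\partial U,w)=h$. The root $\xi$ of $w$ in $U$ satisfies $d^\kappa(\{\xi\},w)\le h$. As the exceptional events fail, $\xi\notin[B]^\kappa\cup\partial\BD$. A Brownian motion that leaves $U$ at such a point meets $A$ strictly before $B$. Lemma~\ref{lem:markov}(iii) and Proposition~\ref{prop:coupling}(iv) therefore give
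\[
\BP[H^\kappa_{k,m}\setminus(E^\kappa_{k-m}\cup E^\partial)]\le h\,\BE[\omega_A;\tau_m>kh].
\]

Suppose now that $H^4_{k,m}$ occurs, but neither $E^4_k$ nor $E^\partial$ does. Then $w$ lies in a component $U$ of the complement of the Markov set $[A]^4\cup B$. We have $d^4(B,w)\le h$ by \ref{D:geo}, so $d^4_U(\partial U,w)\le h$. As the exceptional events fail, the root of $w$ in $U$ is not in $[A]^4\cup\partial\BD$. As before,
\[
\BP[H^4_{k,m}\setminus(E^4_k\cup E^\partial)]\le h\,\BE[\omega_B;\tau_m>kh].
\]

By \eqref{eq:omega}, inequality \eqref{eq:hazard} holds with $r_k$ equal to
\[
r_{k,m}=\BP[H^\kappa_{k,m}\cap E^\kappa_{k-m}]+\BP[H^4_{k,m}\cap E^4_k]+\BP[kh<\tau_m\le(k+1)h,\ E^\partial].
\]

\step{3}{Averaging over the delay} For each $m$, the last terms sum over $k$ to at most $3h$. For fixed $j$, the events $H^\kappa_{k,m}$ with $k-m=j$ are disjoint, since they prescribe different values of $t_\kappa$. For fixed $k$, the events $H^4_{k,m}$ are disjoint, since they place $t_4$ in the disjoint intervals $((k-m)h,(k-m+1)h]$. So \eqref{eq:ties} gives
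\[
\sum_{m<M}\ \sum_{1\le k<N}r_{k,m}\le3hM+2N(\delta+h).
\]
We choose the delay $m$ for which the inner sum is smallest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Take $I=\partial\BD$, $N=\lceil h^{-1}\log(1/\eps)\rceil$ and $M=\lceil h^{-1}\sqrt\eps\log(1/\eps)\rceil$. Let
\[
q_k=\BP[t_4+mh\le kh<t_\kappa]=(1-h)^k-\BP[\tau_m>kh].
\]
Then $q_0=0$, and \eqref{eq:hazard} gives $q_{k+1}\le(1-h)q_k+r_k$. Hence $h\sum_{k\le N}q_k\le\sum_{k<N}r_k$. Also $h\sum_{k>N}q_k\le(1-h)^N\le\eps$. It follows that
\[
\BE(t_\kappa-t_4)^+\le(m+1)h+h\sum_kq_k\le C\sqrt\eps\log(1/\eps).
\]
Both $t_\kappa$ and $t_4$ have mean $1$, so $\BE|t_\kappa-t_4|=2\BE(t_\kappa-t_4)^+$.
\end{proof}

For a general arc, the harmonic measure in \eqref{eq:hazard} is random. It is nearly constant for a short time, which gives the following bound.

\begin{corollary}\label{cor:short}
Let $s=h\lceil\eps^{1/6}/h\rceil$. For every arc $I$ and every $w\in\BD$, the probability that $w$ belongs to exactly one of $\SB^\kappa_s(I)$ and $\SB^4_s(I)$ is at most $Cs^2\log(1/s)$.
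\end{corollary}

\begin{proof}
Take $w=0$ and write $\theta=\theta_0(I)$. We have $\BE\theta_0(\SB^i_{2s}(I))\le\theta+Cs\log(1/s)$. For $i=\kappa$, this follows from Lemma~\ref{lem:lyap}. For $i=4$, it follows from \eqref{eq:convert} with $K=I$, $\eta=2s$ and $\rho=\rho_0$, together with Proposition~\ref{prop:growth}(ii). By \eqref{eq:submod}, a bound of the same form holds for the union of the two balls.

Apply Proposition~\ref{prop:race} with $M=\lceil s^2/h\rceil$ and $N=s/h+M$. Then $Nh\le s+2s^2$ and $\delta N/M\le Cs^2$. Summing \eqref{eq:hazard} gives
\[
\BP[\min(t_\kappa,t_4)\le s]\le\BP[\tau_m\le Nh]\le s\theta+Cs^2\log(1/s).
\]
On the other hand, each of $\{t_\kappa\le s\}$ and $\{t_4\le s\}$ has probability at least $s\theta-s^2$, by \eqref{eq:exp} and \eqref{eq:root}.
\end{proof}

\section{When one endpoint is an arc}\label{sec:arc}

We now iterate Corollary~\ref{cor:short}. The case $t=0$ of the next proposition is the part of Theorem~\ref{thm:main} that concerns arcs.

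\begin{proposition}\label{prop:arc}
Let $A=\SB^\kappa_t(I)$ with $t\in[0,1]\cap h\mathbb Z$. For all $w\in\BD$,
\[
\BE\bigl|e^{-d^\kappa(A,w)}-e^{-d^4(A,w)}\bigr|\le C\eps^c.
\]
\end{proposition}

\begin{proof}
We take $w=0$ and write $\theta=\theta_0(I)$.

\step{1}{A concave function} Let $\psi(v)=\BE e^{-d^4(J,0)}$, where $J$ is an arc with $\theta_0(J)=v$, and let $\psi(0)=0$. For two overlapping arcs, the distance to the union is the minimum of the two distances, and the distance to the intersection is at least their maximum. So $\psi(v+u)+\psi(v-u)\le2\psi(v)$. As $\psi$ is nondecreasing, it is concave. With \eqref{eq:psi}, this gives
\begin{equation}\label{eq:lip}
\psi(v')-\psi(v)\le\min\bigl((v'-v)/v,\ C(v'-v)^c\bigr)\qquad(0<v\le v').
\end{equation}
Let $\Psi(K)=\psi(\theta_0(K))$ if $0\notin K$, and $\Psi(K)=1$ otherwise. By Lemma~\ref{lem:markov}(ii), $\BE e^{-d^4(K,0)}=\BE\Psi(K)$ for every Markov set $K$ of $\Gamma^4$. If $I\subset K\subset K'$, then \eqref{eq:lip} gives
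\begin{equation}\label{eq:Psi}
\Psi(K')-\Psi(K)\le(\Theta_0(K')-\Theta_0(K))/\theta.
\end{equation}

\step{2}{Restarting outside $A$} Let $t>0$. On $\{0\notin A\}$, let $U$ be the component of $0$ in $\BD\setminus A$, and let $d'$ be the distance from $I_U$ to $0$ in the $\CLE_4$ metric of $\Gamma'|_U$. Put $d'=0$ if $0\in A$. By Proposition~\ref{prop:coupling}(ii) and Lemma~\ref{lem:markov}(ii), the distance from $[A]^4$ to $0$ is the same for $\Gamma'$ and for $\Gamma^4$. So $d^4(A,0)\le d'$, and
\begin{equation}\label{eq:restart}
\BE\bigl|e^{-d^4(A,0)}-e^{-d'}\bigr|=\BE[\Psi([A]^4)-\Psi(A)]\le C\min(\eps^{1/4}/\theta,\ \eps^c).
\end{equation}
Here we used Proposition~\ref{prop:hull}, \eqref{eq:lip}, \eqref{eq:Psi} and Jensen's inequality.

Let $e(\theta)$ be the supremum of $\BE|e^{-d^\kappa(J,0)}-e^{-d^4(J,0)}|$ over the arcs with $\theta_0(J)\ge\theta$. By Proposition~\ref{prop:coupling}(i),
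\begin{equation}\label{eq:fresh}
\BE\bigl|e^{-d^\kappa(A,0)}-e^{-d'}\bigr|\le e(\theta).
\end{equation}
It thus remains to prove that $e(\theta)\le C\eps^c$ for all $\theta$.

\step{3}{The error in one short step} Take $t=s$ as in Corollary~\ref{cor:short}. Let $B=\SB^4_s(I)$ and $K=[A]^4\cup B$. By that corollary and Proposition~\ref{prop:hull}(i), any given point lies in $K\setminus B$ or in $K\setminus[A]^4$ with probability at most $Cs^2\log(1/s)$.

Let $\rho=\sqrt s$. If $[A]^4$ meets $\Delta^\rho_p$, then $\theta_{w_p}([A]^4)\ge\theta_*$. So either $\theta_{w_p}(A)$ or $\theta_{w_p}([A]^4)-\theta_{w_p}(A)$ is at least $\theta_*/2$. We bound these two cases by \eqref{eq:creep} and Proposition~\ref{prop:hull}(iii), and treat $B$ by Proposition~\ref{prop:growth}(ii). This gives
\[
\BP[K\cap\Delta^\rho_p\ne\emptyset]\le Cs\rho^{3/4}+C\eps^{1/4}\le Cs^{11/8}.
\]
Now apply \eqref{eq:convert} to $B\subset K$ and to $[A]^4\subset K$. In both cases the mean increase of $\Theta_0$ is at most $Cs^{3/2}\log^2(1/s)+Cs^{11/8}\le Cs^{4/3}$. Since $d^4(K,0)$ is the minimum of $d^4(A,0)$ and $d^4(B,0)$, we deduce from \eqref{eq:Psi} that
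\begin{equation}\label{eq:onestep}
\BE\bigl|e^{-d^4(A,0)}-e^{-d^4(B,0)}\bigr|=\BE[2\Psi(K)-\Psi([A]^4)-\Psi(B)]\le Cs^{4/3}/\theta.
\end{equation}

\step{4}{Contraction} The variable $e^{-d^i(I,0)}$ equals $e^{-s}e^{-d^i(\SB^i_s(I),0)}$ unless $d^i(I,0)<s$. This event has probability at most $s$, and on it the two differ by at most $s$. Combining this with \eqref{eq:restart}, \eqref{eq:fresh} and \eqref{eq:onestep}, and taking the supremum over arcs, we get
\[
e(\theta)\le e^{-s}e(\theta)+Cs^{4/3}/\theta.
\]
Hence $e(\theta)\le Cs^{1/3}/\theta\le C\eps^{1/18}/\theta$. We use this for arcs of harmonic measure at least $\eps^{1/36}$, and \eqref{eq:psi} for the others.
\end{proof}

\section{When both endpoints are loops}\label{sec:loops}

To finish the proof, we grow a ball from $\partial\BD$ until it is about to reach a geodesic between the two loops. At that time the geodesic passes close to a short boundary arc, and its length is essentially the sum of two distances to this arc. We begin with a continuity estimate for the limiting metric.

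\begin{lemma}\label{lem:holder}
Let $v(g)=\BE e^{-d^4(0,e^{-g})}$ for $g>0$, and let $v(0)=0$. Then $|v(g)-v(g')|\le C|g-g'|^c$.
\end{lemma}

\begin{proof}
Put $z=e^{-g}$ and $z'=e^{-g'}$, with $z<z'$. Let $J$ be the arc centered at $1$ with $\theta_z(J)=1/2$, so that $\theta_0(J)\le C(1-z)$. By the triangle inequality,
\[
e^{-d^4(0,z)}\le e^te^{-d^4(J,0)}+\mathbf 1_{d^4(J,z)>t}.
\]
Using \eqref{eq:psi} and Proposition~\ref{prop:growth}(i), and optimizing in $t$, we get $v(g)\le C(1-z)^c$. Since $z'-z\le g-g'$, this proves the lemma when $1-z\le\sqrt{z'-z}$. In the other case, \ref{C:cr} and Koebe's theorem give
\[
|v(g)-v(g')|\le\BP[\SL^4(z)\ne\SL^4(z')]\le C\Bigl(\frac{z'-z}{1-z}\Bigr)^c\le C(z'-z)^{c/2}.\qedhere
\]
\end{proof}

Fix $x\ne y$, $r\in(0,1)$ and $t\in(0,1]\cap h\mathbb Z$. Cover $\partial\BD$ by a family $\mathcal J$ of at most $3/r$ arcs, each of harmonic measure at most $r$ from both $x$ and $y$. Let
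\[
Z^i=e^{-d^i(x,y)},\qquad M^i=\max_{J\in\mathcal J}e^{-d^i(J,x)-d^i(J,y)}.
\]
Let $A=\SB^\kappa_t(\partial\BD)$. If $x$ and $y$ lie in the same component of $\BD\setminus A$, let $\widehat Z^i$ be the analogue of $Z^i$ for the restriction of $(\Gamma^\kappa,\tG,\mathcal S)$ to that component. Otherwise let $\widehat Z^i=0$.

\begin{lemma}\label{lem:peel}
There is a random variable $\mathcal R\ge0$ with $\BE\mathcal R\le C(r^c+\eps^c/r)$ such that $|M^\kappa-M^4|\le\mathcal R$ and
\[
\max(M^i,\widehat Z^i)-\mathcal R\le Z^i\le\max(e^{4t}M^i,\widehat Z^i)+\mathcal R.
\]
\end{lemma}

\begin{proof}
It suffices to prove each inequality with an error of the stated mean. Proposition~\ref{prop:arc} gives $\BE|M^\kappa-M^4|\le C\eps^c/r$.

\step{1}{Lower bounds} By Proposition~\ref{prop:growth}(iii) and a union bound over $\mathcal J$, for every $u>0$,
\[
\BE(M^i-Z^i)^+\le e^{-u}+Ce^{Cu}r^{1/2}.
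\]
A suitable choice of $u$ makes this at most $Cr^c$. We also have $Z^\kappa\ge\widehat Z^\kappa$ by Lemma~\ref{lem:markov}(i).

Let $Z''=e^{-d^4_U(x,y)}$ if $x$ and $y$ lie in one component $U$ of $\BD\setminus[A]^4$, and let $Z''=0$ otherwise. Lemma~\ref{lem:markov}(i), applied to $\Gamma^4$ and to $\Gamma'$, gives $Z''\le\min(Z^4,\widehat Z^4)$. By conformal invariance and Proposition~\ref{prop:hull}(i),
\[
\BE(\widehat Z^4-Z^4)^+\le\BE[\widehat Z^4-Z'']\le2\delta+\BE\bigl[|v(G_A(x,y))-v(G_{[A]^4}(x,y))|;\,x,y\notin[A]^4\bigr].
\]
This is at most $C\delta^c$, by Lemma~\ref{lem:holder}, \eqref{eq:green} and Jensen's inequality.

\step{2}{Upper bounds} Take a shortest chain from $\SL^\kappa(x)$ to $\SL^\kappa(y)$. If it avoids $A$, then $Z^\kappa=\widehat Z^\kappa$. Otherwise one of its loops is within distance $t+h\le2t$ of some $J\in\mathcal J$, and then $Z^\kappa\le e^{4t}M^\kappa$.

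Now take a geodesic from $\SL^4(x)$ to $\SL^4(y)$. If it avoids $[A]^4$, then $Z^4=Z''\le\widehat Z^4$. Otherwise it meets $[A_J]^4$ for some $J\in\mathcal J$, where $A_J=\SB^\kappa_t(J)$. The meeting point is a limit of points of loops on the geodesic, so $d^4(A_J,x)+d^4(A_J,y)\le d^4(x,y)$. Hence
\[
Z^4\le\max_{J\in\mathcal J}e^{-d^4(A_J,x)-d^4(A_J,y)}.
\]
By Proposition~\ref{prop:arc}, we can replace $d^4$ by $d^\kappa$ on the right at the cost of an error of mean at most $C\eps^c/r$. The resulting maximum is at most $e^{2t}M^\kappa$, because $d^\kappa(A_J,\cdot)\ge d^\kappa(J,\cdot)-t$. Finally we replace $M^\kappa$ by $M^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound for arcs is in Proposition~\ref{prop:arc}. For two points, let $k^*$ be the largest $k\ge0$ such that $x$ and $y$ lie in a common component $U_k$ of $\BD\setminus\SB^\kappa_{kt}(\partial\BD)$. Since $k^*t\le d^\kappa(\partial\BD,x)$, we have $\BE[k^*+1]\le2/t$.

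On $\{k\le k^*\}$, Proposition~\ref{prop:coupling}(i) allows us to apply Lemma~\ref{lem:peel} in $U_k$, given $U_k$. Denote the resulting variables by $Z^i_k$, $M^i_k$ and $\mathcal R_k$. The variable $\widehat Z^i$ at stage $k$ is $Z^i_{k+1}$ if $k<k^*$, and is $0$ if $k=k^*$. With $\Sigma=\sum_{k\le k^*}\mathcal R_k$, induction gives
\[
\max_{k\le k^*}M^i_k-\Sigma\le Z^i_0\le e^{4t}\max_{k\le k^*}M^i_k+\Sigma.
\]
The maxima for $i=\kappa$ and $i=4$ lie in $[0,1]$ and differ by at most $\Sigma$. Therefore
\[
\BE|Z^\kappa_0-Z^4_0|\le Ct+C\,\BE\Sigma\le Ct+C(r^c+\eps^c/r)/t.
\]
Take $r=\eps^{c/2}$, and let $t$ be the least multiple of $h$ above $(r^c+\eps^c/r)^{1/2}$. The right side is then at most a constant times a positive power of $\eps$. No constant depends on $x$ or $y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $J_1,\dots,J_4$ be four fixed disjoint arcs in cyclic order. A chain of loops from $J_1$ to $J_3$ through $\SL^\kappa(x)$ meets any chain from $J_2$ to $J_4$ through $\SL^\kappa(y)$. So
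\[
d^\kappa(x,y)\le d^\kappa(J_1,x)+d^\kappa(J_3,x)+d^\kappa(J_2,y)+d^\kappa(J_4,y).
\]
By Proposition~\ref{prop:growth}(i) and \ref{D:conv}, there is $a=a(Q)>0$ with $\BP[d^4(x,y)>u]\le Ce^{-au}$ for all $x,y\in Q$. For $d,d'\ge0$ we have
\begin{equation}\label{eq:elementary}
|e^{-d}-e^{-d'}|\ge e^{-d'-1}\min(|d-d'|,1).
\end{equation}
Theorem~\ref{thm:main} and Markov's inequality now give
\[
\BP[|d^\kappa(x,y)-d^4(x,y)|>\eps^b]\le Ce^{-au}+Ce^u\eps^{c-b}.
\]
Take $u=(c/2)\log(1/\eps)$ and sum over the at most $\eps^{-2b}$ pairs. The claim follows for $b$ small enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Write $D=d^4(x,y)$, which is positive with positive probability. Since $\ka_\kappa d^\kappa(x,y)$ is an integer, \eqref{eq:elementary} gives, in any coupling,
\[
\ka_\kappa\,\BE\bigl|e^{-d^\kappa(x,y)}-e^{-D}\bigr|\ge f(\ka_\kappa),\qquad\text{where }f(a)=\BE\bigl[e^{-D-1}\dist(aD,\mathbb Z)\bigr].
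\]
By dominated convergence, the average of $f$ over $[n,2n]$ tends to $\frac14\BE[e^{-D-1};D>0]>0$ as $n\to\infty$. So $f$ does not tend to $0$ at infinity. Since $\ka_\kappa$ is continuous in $\kappa$ and $\ka_\kappa\sim2/(\kappa-4)$, this proves the proposition.
\end{proof}

\end{document}
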